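\documentclass[10pt,conference,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Optimal Delay in Large-Scale Systems\\ with Many Dispatchers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single dispatcher can eliminate waiting in a large server system with about one message per job. We determine what remains possible when jobs enter through many dispatchers. For $N$ exponential servers at load $\lambda$, any number $R\le N$ of dispatchers, any division of the traffic among them and any message budget above a fixed constant, we find the minimum mean waiting time up to a universal additive constant, provided the spare capacity is at least polylogarithmic in $N$. The lower bound allows unlimited memory, arbitrary message contents and a round of probes at each arrival. The upper bound is attained by a scheme in which a server issues rapidly growing numbers of tokens as its queue drains.

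With equal loads, $R$ proportional to $N$ and a constant number of messages per job, the optimal wait is $\log_2\log\frac1{1-\lambda}+O(1)$. This is exponentially smaller than under power-of-$d$ policies, yet unbounded. When $R$ and $1-\lambda$ are powers of $N$, the optimal wait converges to an explicit integer, except at isolated thresholds. In the Halfin--Whitt regime it is $0$ up to $N^{1/2}$ dispatchers, $1$ up to $N^{5/6}$, $2$ up to $N^{13/14}$, and so on.
\end{abstract}

\section{Introduction}

{\em Background and motivation.}
Large service systems spread the task of assigning jobs over many dispatchers, none of which sees the whole system. The Join-the-Idle-Queue (JIQ) scheme \cite{BB08,Lu11} was designed for this setting. An idle server leaves a token with a dispatcher, which can then place its next job without first asking anyone. For a fixed number of equally loaded dispatchers and a fixed load $\lambda<1$, the wait vanishes as the number of servers $N$ grows \cite{St15,St17}.

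Van der Boor, Borst and van Leeuwaarden \cite{BBL17} showed that this property is lost as soon as the dispatcher loads differ. They proposed two repairs, non-uniform token allotment and token exchange, and used fluid limits to show that both restore zero wait with a bounded number of messages per job. In their analysis $\lambda$ and the number of dispatchers $R$ stay fixed, so every dispatcher can be given a large stock of idle servers.

That stock disappears when $R$ grows with $N$ or $\lambda$ approaches one, since only $(1-\lambda)N$ servers are idle on average. The regime with $R$ proportional to $N$ is the one for which JIQ was proposed in \cite{Lu11}, and there its performance deteriorates sharply at high load \cite{Mi16}. One would like to know how much of this is due to the algorithm, and how much is forced by having many dispatchers and few messages.

{\em Key contributions.}
We answer this question by determining the optimal mean waiting time as a function of the system size, the load, the dispatcher load profile and the message budget. There are three contributions:

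1) We prove a lower bound for all policies that dispatch jobs on arrival after at most one round of probes. It rests on one inequality between the fractions of servers with $i$ and with $i+1$ jobs.

2) We introduce {\em token escalation}, an extension of JIQ, and show that it meets the lower bound up to a universal additive constant for every load profile. The bounds hold in finite systems and involve no interchange of limits.

3) For equal loads we obtain a double-logarithmic law in $1/(1-\lambda)$ and the exact limit of the optimal wait under polynomial scaling. We also show that, in heavy traffic, zero wait with bounded overhead is possible precisely when $R$ is at most of the order of the spare capacity.

{\em Discussion of alternative schemes and related work.}
For $R$ proportional to $N$, Lu et al.\ \cite{Lu11} approximate the mean wait of JIQ by $\lambda/((1-\lambda)(1+N/R))$. They also suggest that servers advertise before they are idle. Mitzenmacher \cite{Mi16} derives fluid equations for such a variant with one token per server, and observes large gains at high load. Power-of-$d$ policies \cite{Mi01,VDK96} can be run by any number of dispatchers, and their many-server mean wait grows like $\log(1/(1-\lambda))/\log d$. We know of no earlier scheme with bounded overhead that is proved to have a smaller order of growth when $R$ is proportional to $N$. If $d$ grows polynomially in $N$, queue lengths under power-of-$d$ can concentrate on one integer \cite{BFL18}, but the overhead is then unbounded. Heavy-traffic optimality with several dispatchers and fixed $N$ is studied in \cite{ZSW21}. See \cite{Survey} for a survey.

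The closest lower bound is due to Gamarnik, Tsitsiklis and Zubeldia \cite{GTZ20}. It concerns symmetric policies for one dispatcher with little memory, and we follow it in allowing a single round of probes per job. For one dispatcher, bounded overhead suffices to keep the many-server wait bounded uniformly in $\lambda$ \cite{GTZ18}. Our lower bound shows that this is impossible with proportionally many equally loaded dispatchers, whatever their memory.

Several ingredients have precedents. Increasing the number of requests as fewer requesters remain is the idea behind the static allocation algorithm of Lenzen and Wattenhofer \cite{LW16}. Partial sums of the occupancy profile are used to compare policies in \cite{MBLW18}, and two-sided exponential potentials are used to bound load differences in \cite{PTW15}.

{\em Organization of the paper.}
Section~\ref{sec:model} gives the model and the main results. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:scheme} describes token escalation, and Section~\ref{sec:upper} tunes it to obtain the upper bounds. Section~\ref{sec:conc} lists open questions. The Appendix contains the drift analysis.

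\section{Model description, notation and key results}\label{sec:model}

There are $N\ge2$ servers, each with its own first-come first-served queue, and $R\le N$ dispatchers. Dispatcher $r$ receives a Poisson stream of jobs of rate $\alpha_r\lambda N$, where $0<\lambda<1$, $\alpha_1\ge\dots\ge\alpha_R>0$ and $\sum_r\alpha_r=1$. Service times are exponential with mean one: each server has a unit-rate Poisson clock, and the job in service, if any, leaves when it rings. The arrival streams and clocks are independent Poisson processes with respect to a filtration $(\cF_t)$ that records the entire past, including any randomization. The system starts empty. We write
\[
\ve=1-\lambda,\qquad \Delta=\ve N,
\]
and call $\Delta$ the spare capacity. Let $Q_j$ be the number of jobs at server $j$, let $L=\sum_jQ_j$, and let $Y_i$ be the number of servers with exactly $i$ jobs. Logarithms are natural unless a base is shown, and $C$ denotes absolute constants.

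Messages are instantaneous and have one recipient each. They may be sent by anyone, at any stopping time, with any content. A {\em contact} of a dispatcher is time $0$, a time at which it receives a message, or a time at which it receives a job. At each contact $\tau$ the dispatcher makes a {\em plan}. This is an $\cF_\tau$-measurable choice, for every $s>\tau$ and measurably in $s$, of at most $d$ candidate servers. A job arriving at time $s$ is sent at once to one of the candidates for time $s$ in the last plan made before $s$, and it stays there. The choice among the candidates may depend on $\cF_s$ in any way.

Thus a dispatcher may learn the whole history of the system at every contact, and may probe $d$ servers when a job arrives. This covers JIQ and its variants in \cite{Lu11,BBL17,Mi16}, power-of-$d$ policies with or without memory, periodic updates and central coordination. It excludes holding a job at the dispatcher, or holding it while a directory is asked where to send it.

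The {\em overhead} of a policy is the upper limit, as $T\to\infty$, of the expected number of messages in $[0,T]$ divided by $\lambda NT$. A policy has {\em budget} $m$ if its overhead is at most $m$ and $d\le m$. Put $\avg f=\limsup_{T\to\infty}T^{-1}\int_0^T\E f(Q(t))\,dt$. In accordance with Little's law, the mean waiting time is
\[
W=\frac1{\lambda N}\Big\langle\sum_j(Q_j-1)^+\Big\rangle .
\]
Let $W^*=W^*(R,N,\lambda,\alpha,m)$ be the infimum of $W$ over all policies with budget $m$. Policies may depend on all five parameters.

To state the result, partition $[0,1)$ from left to right into intervals $I_1,\dots,I_R$ of lengths $\alpha_1,\dots,\alpha_R$, and set $\alpha(u)=\alpha_r$ for $u\in I_r$. For $z\in[0,1]$ define
\[
n(z)=\int_0^z\frac{du}{\alpha(u)},\qquad \phi(z)=\frac{z\,n(z)}{mN}.
\]
Here $n(z)$ is the number of dispatchers, counted fractionally and busiest first, that carry a share $z$ of the traffic. With $\phi^h$ the $h$-fold iterate of $\phi$, let
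\[
\ell=\min\{h\ge0:\ \phi^h(1)\le\ve\}.
\]

\begin{theorem}[Optimal mean waiting time]\label{thm:main}
There are absolute constants $m_0$ and $C$ such that, for all $R\le N$, all load profiles $\alpha$, all $m\ge m_0$ and all $\lambda$ with $\Delta\ge(\log N)^6$,
\[
\ell-3\le W^*\le\ell+C .
\]
The lower bound holds for every $\lambda<1$. The upper bound is attained with $d=1$, that is, without probing. If $m\ge m_0\log(e\alpha_1N)$, it is attained by a fully distributed scheme.
\end{theorem}

By {\em fully distributed} we mean that the only messages are reports by a server of its own queue length, sent to fixed lists of dispatchers that depend only on that queue length. For smaller $m$ our scheme uses one dispatcher as a coordinator, whose messages count towards the budget.

The recursion behind $\ell$ has a simple reading. Suppose that a fraction $z$ of the servers hold $i+1$ jobs. They drop to $i$ jobs at total rate $zN$, so a share $z$ of the traffic must be redirected to refill them. This involves at least $n(z)$ dispatchers, and the budget allows each of these an update about once every $n(z)/(mN)$ time units. A server therefore remains at level $i$ for about that long, and the fraction at level $i$ is at least about $\phi(z)$. The fraction at level $0$ must equal $\ve$. Hence most servers sit at least about $\ell$ levels above zero.

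The function $n$ is convex with $n(0)=0$ and $n(1)=R$. So $n(z)\le Rz$, with equality for equal loads. Write
\[
\kappa=mN/R .
\]
For equal loads $\phi(z)=z^2/\kappa$ and $\phi^h(1)=\kappa^{1-2^h}$, which gives the following.

\begin{corollary}[Double-logarithmic law]
Under the conditions of Theorem~\ref{thm:main}, equal loads give
\[
\Big|\,W^*-\log_2\Big(1+\frac{\log(1/\ve)}{\log\kappa}\Big)\Big|\le C .
\]
The upper bound on $W^*$ holds for every load profile.
\end{corollary}

In particular, fix $N/R$ and a sufficiently large constant $m$, and let $N\to\infty$. The optimal wait is then $\log_2\log(1/\ve)+O(1)$ as $\lambda\uparrow1$, and a fully distributed scheme attains it.

Skew can make the optimum much smaller. If $R=N$ and $\alpha_r$ is proportional to $r^{-\nu}$ with $0\le\nu<1$, then $n(z)/N\to z^{1/(1-\nu)}$, and the base $2$ becomes $(2-\nu)/(1-\nu)$. So the optimum is governed by the busiest dispatchers, whereas the least-loaded one is the bottleneck of basic JIQ \cite{BBL17}.

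Under polynomial scaling the additive constant can be removed.

\begin{theorem}[Integer limits]\label{thm:int}
Let $N\to\infty$ with equal loads, $m\ge m_0$, $\ve=N^{-\beta+o(1)}$ and $\kappa=N^{\sigma+o(1)}$, where $0<\beta<1$ and $\sigma>0$. If $\log_2(1+\beta/\sigma)$ is not an integer, then
\[
W^*\to\big\lfloor\log_2(1+\beta/\sigma)\big\rfloor .
\]
If $m/\log N\to\infty$, the limit is attained by a fully distributed scheme.
\end{theorem}

Table~\ref{tab} shows the Halfin--Whitt case $\beta=1/2$.

\begin{table}[h]
\centering
\caption{Limit of $W^*$ for $\Delta$ of order $\sqrt N$, fixed $m\ge m_0$ and $R=N^{\xi}$ equally loaded dispatchers.}\label{tab}
\begin{tabular}{lcccc}
\toprule
$\xi$ & $[0,1/2)$ & $(1/2,5/6)$ & $(5/6,13/14)$ & $(13/14,29/30)$\\
\midrule
$\lim W^*$ & 0 & 1 & 2 & 3\\
\bottomrule
\end{tabular}
\end{table}

The first threshold can be located up to a constant factor.

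\begin{proposition}[Vanishing wait]\label{prop:zero}
Let $N\to\infty$ with equal loads, $m\ge m_0$, $\lambda\to1$ and $\Delta\ge(\log N)^6$. If $m\ge m_0R/\Delta$, then $W^*\to0$. If $m\le R/(64\Delta)$, then $\liminf W^*\ge1/2$.
\end{proposition}

\section{Lower bound for arbitrary policies}\label{sec:lower}

Throughout we take $m_0\ge18$. Consider a policy with budget $m$ and $W<\infty$, and set
\[
\pi_i(T)=\frac1{NT}\int_0^T\E Y_i(t)\,dt .
\]
The function $\E L(t)$ starts at zero and grows at rate at most $N$, so $\int_0^T\E L(t)\,dt\ge(\E L(T))^2/(2N)$. Since $W<\infty$, it follows that $\E L(T)=O(\sqrt T)$. Also $\E L(T)=NT(\pi_0(T)-\ve)$. Therefore
\begin{equation}\label{eq:idle}
\pi_0(T)\to\ve,\qquad W=\frac{\avg L}{\lambda N}-1 .
\end{equation}
Choose a sequence $T\to\infty$ along which every $\pi_i(T)$ has a limit $\pi_i$. From $(Q_j-1)^+\ge k-1-(k-Q_j)^+$ we get, for every integer $k\ge0$,
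\begin{equation}\label{eq:Wlow}
W\ge k-1-\sum_{i<k}(k-i)\pi_i .
\end{equation}

\begin{lemma}[Adjacent levels]\label{lem:adj}
For every $i\ge0$ we have $\pi_i\ge\phi(\pi_{i+1}/4)$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_{i+1}$, assume $\pi>0$, and set
\[
t=\frac{n(\pi/4)}{(m+1)N}\le\frac{\pi}{4(m+1)},
\]
where we used $n(z)\le Nz$. Call a job arriving at time $s$ {\em fresh} if its dispatcher had a contact in $(s-t,s)$. Call it {\em lucky} if it is not fresh and the clock of the server that it joins rang in $(s-t,s)$. We first count such jobs in $[0,T']$, where $T'=T+1$.

Let $b_r\le1$ be the average over $s\in[0,T']$ of the probability that dispatcher $r$ had a contact in $(s-t,s)$. For large $T$ the expected total number of contacts is at most $(m+1)NT'$, because $\lambda<1$. Hence $\sum_rb_r\le t(m+1)N=n(\pi/4)$. Under these constraints $\sum_r\alpha_rb_r$ is largest when the weights are put on the busiest dispatchers, so it is at most $\pi/4$. By the compensation formula for Poisson processes, the expected number of fresh jobs is $\lambda NT'\sum_r\alpha_rb_r\le NT'\pi/4$.

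A job that arrives at time $s$ and is not fresh has $s\ge t$, and it uses the plan in force at time $s-t$. The candidates for time $s$ in that plan are $\cF_{s-t}$-measurable. The probability that one of their clocks rings in $(s-t,s)$ is therefore at most $d\,t$. The compensation formula now bounds the expected number of lucky jobs by $NT'd\,t$.

Call a service completion that leaves $i$ jobs at its server a {\em descent}. The expected number of descents in $[0,T]$ is $NT\pi_{i+1}(T)$. A descent at time $u$ is of one of three kinds:
\begin{itemize}
\item[(a)] The clock of its server rings in $(u,u+t)$. The expected number of these is at most $NTt$.
\item[(b)] The clock does not ring, but a job joins the server in $(u,u+t)$. The first such job is fresh or lucky. The descent is the last ring at that server before this job arrives, so different descents give different jobs.
\item[(c)] The server holds exactly $i$ jobs throughout $(u,u+t)$.
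\end{itemize}
At each server the intervals of kind (c) are disjoint and lie in $[0,T']$. Dividing by $NT$ and passing to the limit gives
\[
\pi_i\ge t\Big(\pi-\frac\pi4-(d+1)t\Big)\ge\frac{t\pi}2=\frac{\pi\,n(\pi/4)}{2(m+1)N}\ge\phi(\pi/4),
\]
where the second inequality uses $d\le m$.
\end{proof}

Convexity of $n$ gives $\phi(z/4)\le\phi(z)/16$. Lemma~\ref{lem:adj} thus implies $\phi(\pi_{i+1}/16)\le\pi_i/16$. As $\phi$ is increasing and $\pi_0=\ve$,
\begin{equation}\label{eq:iter}
\phi^i(\pi_i/16)\le\ve\qquad(i\ge0).
\end{equation}

{\em Lower bound in Theorem~\ref{thm:main}.}
We have $\phi^{\ell-1}(1)>\ve$ and $\phi(z)\le z/m$. For $i\le\ell-1$, (\ref{eq:iter}) therefore gives $\pi_i\le16\,\phi^{\ell-1-i}(1)\le16\,m^{-(\ell-1-i)}$. Taking $k=\ell-1$ in (\ref{eq:Wlow}),
\[
W\ge\ell-2-16\sum_{j\ge1}jm^{-j}=\ell-2-\frac{16m}{(m-1)^2}\ge\ell-3 .
\]

{\em Lower bound in Theorem~\ref{thm:int}.}
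For equal loads (\ref{eq:iter}) reads $\pi_i\le16\kappa(\ve/\kappa)^{2^{-i}}$. The right side tends to zero whenever $2^i<1+\beta/\sigma$. Apply (\ref{eq:Wlow}) with $k=\lceil\log_2(1+\beta/\sigma)\rceil$.

{\em Lower bound in Proposition~\ref{prop:zero}.}
Lemma~\ref{lem:adj} gives $\pi_1\le4\sqrt{\kappa\ve}=4\sqrt{m\Delta/R}\le1/2$. Then (\ref{eq:Wlow}) with $k=2$ gives $W\ge1/2-2\ve$.

\section{Token escalation}\label{sec:scheme}

From now on $N$ exceeds a sufficiently large absolute constant $N_0$, and $\lambda\ge1/2$.

\subsection{Description of the scheme}

Dispatcher $r$ gives each of its jobs an independent uniform {\em label} in $I_r$. The labels in the combined arrival stream are then independent and uniform on $[0,1)$. A {\em token} is an interval or arc of labels held by a server. A job joins the shortest queue among the servers holding a token that contains its label, with ties broken by index. Dispatcher $r$ is kept informed of the tokens that meet $I_r$ and of the queue lengths of their holders. It can draw the label of its next job anew at each contact, so this is a policy with $d=1$.

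{\em Permanent tokens.}
For all large $N$ there is a $4$-regular graph on the servers whose second eigenvalue is at most $7/2$ \cite{Al21}. By the standard spectral bound, at least $|U|(N-|U|)/(2N)$ edges leave any set $U$. So $U$ has at least $\gamma\min\{|U|,N-|U|\}$ neighbors outside $U$, where $\gamma=1/16$. Let $[(j-1)/N,j/N)$ be the cell of server $j$. Each server always holds its own cell and the cells of its neighbors.

Let $X_i=Y_0+\dots+Y_i$, and let $A_i$ be the current total arrival rate to servers with at most $i$ jobs. The permanent tokens ensure that, in every state,
\begin{equation}\label{eq:base}
A_i\ge\lambda G(X_i),\qquad G(x):=x+\gamma\min\{x,N-x\}.
\end{equation}

{\em Escalation layers.}
There are $q$ further layers of tokens, numbered $h=0,\dots,q-1$. A server is {\em active} in layer $h$ when it has at most $q-1-h$ jobs. Each further drop of a short queue thus activates one more layer. Layer $h$ has a pool of labels $[0,p_h)$ and a weight $\rho_h\le p_hN$. It is implemented in one of two ways.

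In a {\em static} layer the pool is viewed as a circle. Each server has $K_h$ fixed arcs on it, each of length $\rho_h/(NK_h)$, and holds them while it is active. If all layers are static, the scheme is fully distributed.

In a {\em coordinated} layer the pool contains $\lfloor p_hN/\rho_h\rfloor$ disjoint intervals of length $\rho_h/N$, and we put $K_h=1$. Servers report all queue changes to dispatcher~$1$. It gives a free interval, if there is one, to a server that becomes active. When a holder becomes inactive, its interval passes to an active server without one, or else becomes free.

\subsection{Coverage, overhead and delay}

\begin{lemma}[Coverage]\label{lem:cover}
Suppose that at least $s\ge1$ servers are active in layer $h$, with $s$ an integer, and put $x=s\rho_h/N$. In a coordinated layer the tokens cover a set of measure at least
\[
\min\Big\{x,\ \frac{\rho_h}N\Big\lfloor\frac{p_hN}{\rho_h}\Big\rfloor\Big\},
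\]
which equals $x$ if $x\le p_h$. In a static layer the arcs can be chosen so that, for all $s$ and all sets of active servers, the measure is at least
\begin{equation}\label{eq:cover}
p_h\big(1-e^{-x/p_h}\big)-x\sqrt{\frac{\log(e^2N/s)}{2K_h}} .
\end{equation}
\end{lemma}

\begin{proof}
In a coordinated layer either every interval is held or every active server holds one. For a static layer, place all arcs independently and uniformly. The $sK_h$ arcs of a given set of $s$ servers cover a set of expected measure at least $p_h(1-e^{-x/p_h})$. Moving one arc changes this measure by at most $x/(sK_h)$. By the bounded differences inequality \cite{Mc89}, the measure falls more than $x\eta$ below its mean with probability at most $\exp(-2\eta^2sK_h)$. With $\eta$ the square root in (\ref{eq:cover}), this probability is $(e^2N/s)^{-s}$. There are at most $(eN/s)^s$ sets of size $s$, and $\sum_{s\ge1}e^{-s}<1$.
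\end{proof}

If layer $h$ covers measure $\chi$, then for $i=q-1-h$ we have $A_i\ge\lambda N\chi$, and hence
\begin{equation}\label{eq:AD}
A_i+\Delta\ge N\chi .
\end{equation}

\begin{lemma}[Overhead]\label{lem:over}
Suppose that $W<\infty$ and that every interval $J$ in the pool of layer $h$ meets at most $2+g_h|J|$ of the intervals $I_r$. Put
\[
P_h=\ve\prod_{f=h}^{q-1}(5+\rho_0+\dots+\rho_f),\qquad u_h=\min\{1,\,P_h+\dots+P_{q-1}\}.
\]
Then the overhead is at most $C\big(1+\sum_{h<q}u_h(K_h+\rho_hg_h/N)\big)$.
\end{lemma}

\begin{proof}
In $[0,T]$ the expected number of queue changes from $i+1$ to $i$ is $NT\pi_{i+1}(T)$. The number of changes from $i$ to $i+1$ exceeds the number from $i+1$ to $i$ by an amount between $0$ and $N$. A server with $i=q-1-f$ jobs holds tokens of total length at most $(5+\rho_0+\dots+\rho_f)/N$. Hence
\[
\pi_{i+1}(T)\le(5+\rho_0+\dots+\rho_f)\,\pi_i(T),
\]
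and (\ref{eq:idle}) gives $\limsup_T\pi_{q-h}(T)\le P_h$.

Layer $h$ is affected only by changes between levels $i$ and $i+1$ with $i\le q-1-h$. These have long-run rate at most $2Nu_h$. Each concerns at most $K_h$ arcs of total length $\rho_h/N$, and an arc consists of at most two intervals. So each requires at most $4K_h+\rho_hg_h/N$ messages for this layer.

Every queue changes at long-run rate at most $2$, so reports to the coordinator have rate at most $2N$. At most $N+R\le2N$ pairs of a cell and an interval $I_r$ intersect, and each cell has at most five holders. The permanent tokens therefore cause messages at rate at most $20N$. Add these rates and divide by $\lambda N\ge N/2$.
\end{proof}

The next result converts coverage into a bound on the queue lengths. It is proved in the Appendix. Put $\theta=(\log N)^{-2}$.

\begin{proposition}[Delay from coverage]\label{prop:delay}
Let $\Delta\ge(\log N)^6$ and $q\le\log N$. Suppose that $\Delta/4\le a_0\le\Delta/2$, that $a_1,\dots,a_q\in[a_0,N]$, and that in every state
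\begin{equation}\label{eq:chain}
X_i\ge a_i\quad\Longrightarrow\quad A_i+\Delta\ge e^{4\theta}a_{i+1}
\end{equation}
for $0\le i<q$. Then
\[
\frac{\avg L}N\le q+C\log\frac N{a_q}+\frac C{\log N}.
\]
\end{proposition}

\section{Optimality of token escalation}\label{sec:upper}

\subsection{Arbitrary load profiles}

We prove the upper bound in Theorem~\ref{thm:main}. Let $c\le1/16$ be an absolute constant, fixed below. Uniform random routing needs no messages and has $W\le1/\ve$. This settles the cases $\ve\ge c$ and $N\le N_0$, so assume $\ve<c$ and $N>N_0$.

{\em Parameters.}
Let $q$ be the least integer with $c2^{-q}\phi^q(1)\le\ve$. Then $1\le q\le\ell$. Take $y_0=1$, a number $y_1\in[\phi(1),1]$, and $y_{h+1}=\phi(y_h)$ for $h\ge1$. Define
\[
v_h=c2^{-h}y_h,\qquad p_h=y_h/2,\qquad \rho_h=v_h/v_{h+1}=2y_h/y_{h+1}.
\]
As $y_1$ moves from $\phi(1)$ to $1$, the value $v_q$ moves continuously from at most $\ve$ to more than $\ve/2$. Choose $y_1$ so that $\ve/2\le v_q\le\ve$.

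Since $\phi(z)\le z/m$, we have $v_h\le32^{-h}$ and $\sum_hy_h\le3$. In particular $q\le\log N$ and $\ve q\le1$. For $h<q$ we have $Nv_{h+1}\ge\Delta/2\ge1$, so $\rho_h/N\le v_h\le p_h$, as required. Moreover,
\begin{equation}\label{eq:rho}
2\le\rho_h\le\frac{2mN}{n(y_h)},\qquad \rho_{h+1}=\frac{2mN}{n(y_{h+1})}\ge\frac{2m}{y_{h+1}}=\frac{m\rho_h}{y_h}.
\end{equation}
If $m\ge m_0\log(e\alpha_1N)$, make all layers static, with
\[
K_h=\big\lceil2^{2h+7}\log(30/v_{h+1})\big\rceil .
\]
Otherwise make all layers coordinated.

{\em Delay.}
For $0\le i<q$ write $h=q-1-i$. Set $\zeta_0=1/2$ and $\zeta_{i+1}=\zeta_i(1-2^{-h-3})e^{-4\theta}$, and put $a_i=\zeta_iv_{q-i}N$ for $0\le i\le q$. All $\zeta_i$ lie in $[1/4,1/2]$, because $\sum_h2^{-h-3}\le1/4$ and $\theta q\le1/\log N$. The $a_i$ increase because $\rho_h\ge2$. Also $\Delta/4\le a_0\le\Delta/2$ and $cN/4\le a_q\le N$.

Suppose that $X_i\ge a_i$. Then at least $s=\lceil a_i\rceil\le2a_i$ servers are active in layer $h$, and $x=s\rho_h/N$ lies in $[\zeta_iv_h,v_h]$. We have $x/(2p_h)\le c2^{-h}\le2^{-h-4}$. As $s\ge v_{h+1}N/4$, the square root in (\ref{eq:cover}) is at most $2^{-h-4}$ for a static layer. Using $1-e^{-u}\ge u-u^2/2$, Lemma~\ref{lem:cover} shows that either kind of layer covers measure at least $\zeta_iv_h(1-2^{-h-3})$. By (\ref{eq:AD}) this proves (\ref{eq:chain}). Proposition~\ref{prop:delay} and (\ref{eq:idle}) now give
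\begin{equation}\label{eq:Wup}
W\le(1+2\ve)\big(q+C\log(4/c)+C\big).
\end{equation}

{\em Overhead.}
By (\ref{eq:rho}), for $f\ge1$,
\[
5+\rho_0+\dots+\rho_{f-1}\le5\rho_{f-1}\le5y_{f-1}\rho_f/m .
\]
Also $5+\rho_0\le3.5\rho_0$. Hence
\[
P_h\le2v_q\cdot3.5\,e^{15/m}\prod_{f=h}^{q-1}\rho_f\le20v_h,\qquad u_h\le40v_h .
\]
Every $I_r$ contained in the pool $[0,y_h/2)$ has length at least $\alpha(y_h/2)$, and $n(y_h)\ge(y_h/2)/\alpha(y_h/2)$. We may therefore take $g_h=2n(y_h)/y_h$ in Lemma~\ref{lem:over}. Then (\ref{eq:rho}) gives $v_h\rho_hg_h/N\le4c2^{-h}m$. So the overhead is at most
\[
C_1\Big(1+cm+\sum_{h<q}v_hK_h\Big),
\]
where the absolute constant $C_1$ does not depend on $c$. Fix $c\le1/16$ with $C_1c\le1/2$.

For coordinated layers the last sum is at most $2$. For static layers, $n(y)\ge y/\alpha_1$ and (\ref{eq:rho}) give $1/v_{h+1}=\rho_h/v_h\le m\alpha_1N/v_h^2$. Since $v_h\le32^{-h}$, $v\log(1/v)\le2\sqrt v$ and $\alpha_1N\ge1$,
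\[
\sum_{h<q}v_hK_h\le C\sum_{h<q}4^hv_h\Big(\log(30m\alpha_1N)+2\log\frac1{v_h}\Big)\le C\big(\log m+\log(e\alpha_1N)\big).
\]
In both cases the overhead is at most $m$ once $m_0$ is large enough. With $c$ fixed, (\ref{eq:Wup}), $\ve q\le1$ and $q\le\ell$ give $W\le\ell+C$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Equal loads}

Here all pools are $[0,1)$, and we take $g_h=R$.

{\em Upper bound in Theorem~\ref{thm:int}.}
Let $q=\lceil\log_2(1+\beta/\sigma)\rceil$ and $B=\ve^{-1/(2^q-1)}$. Since $0<\beta/(2^q-1)<\sigma$, both $B$ and $\kappa/B$ grow at least like a positive power of $N$. Put $v_h=B^{1-2^h}$, so that $v_q=\ve$.

Layers $h\ge1$ are static, with $\rho_h=v_h/v_{h+1}=B^{2^h}$ and $K_h=\lceil(\log N)^2\rceil$. Layer $0$ has weight $\rho_0=\omega B$. If $m/\log N\to\infty$, it is static, with
\[
K_0=\big\lceil\sqrt{m\log N}\big\rceil,\qquad\omega=\min\{\log N,\ (m/\log N)^{1/8}\}.
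\]
Otherwise it is coordinated, with $\omega=\log N$. All weights are at most $\omega/\ve=o(N)$.

Take $a_0=\Delta/2$. In a layer $h\ge1$ the square root in (\ref{eq:cover}) tends to zero, and so does $v_h$. For $x\le v_h$ the covered measure is thus at least $(1-o(1))x$. As in the previous subsection, (\ref{eq:chain}) holds for $i<q-1$ with numbers $a_i=(1/2-o(1))v_{q-i}N$, $i\le q-1$.

If $X_{q-1}\ge a_{q-1}$, apply Lemma~\ref{lem:cover} to layer $0$ with $s=\lceil a_{q-1}\rceil$, so that $\omega/4\le x\le\omega$. A coordinated layer covers measure at least $1-\rho_0/N$. A static layer covers at least
\[
1-e^{-\omega/4}-C\omega(\log N/m)^{1/4}.
\]
Both bounds tend to one, so we may take $a_q=(1-o(1))N$. Proposition~\ref{prop:delay} and (\ref{eq:idle}) give $W\le q-1+o(1)$, which is the claimed limit.

It remains to check the budget. For $h\ge1$ we have $5+\rho_0+\dots+\rho_h=(1+o(1))\rho_h$, so $u_h=O(v_h)$. Hence $u_hK_h\to0$ and $u_h\rho_hR/N=O(mB/\kappa)=o(m)$. For layer $0$ we have $u_0\le1$ and $\rho_0R/N=m\omega B/\kappa=o(m)$, while $K_0$ is $1$ or $o(m)$. By Lemma~\ref{lem:over} the overhead is at most $C+o(m)$, which is eventually at most $m$ if $m_0$ is large enough.

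{\em Upper bound in Proposition~\ref{prop:zero}.}
Use $q=1$ and one coordinated layer with $\rho_0=N/\lceil\Delta/2\rceil$. When $X_0\ge\Delta/2$, it covers $[0,1)$. So (\ref{eq:chain}) holds with $a_0=\Delta/2$ and $a_1=e^{-4\theta}N$, and Proposition~\ref{prop:delay} gives $W\to0$. By Lemma~\ref{lem:over} the overhead is at most $C(1+R/\Delta)$, which is at most $m$ if $m_0$ is large enough.

\section{Conclusion}\label{conc}\label{sec:conc}

With many dispatchers, news of a service completion takes time to reach a dispatcher that is about to receive a job. Servers must hold waiting jobs to stay busy in the meantime. We determined how many they need, up to an additive constant for every load profile, and exactly in the limit for equal loads under polynomial scaling. Token escalation is optimal because it spends many messages on the few servers that are closest to running empty.

Several questions remain. The scheme is tuned with knowledge of $\lambda$ and $\alpha$, and we have not shown that its parameters can be learned online. We do not know whether the coordinator can be avoided when $m$ is bounded and $\alpha_1N\to\infty$. Our constants are large, and we made no attempt to optimize them or the condition $\Delta\ge(\log N)^6$. Finally, the results do not cover non-exponential service times, budgets below $m_0$, or systems with more dispatchers than servers.

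\appendix[Proof of Proposition~\ref{prop:delay}]

The queue lengths and the token assignments form a Markov process with total jump rate at most $2N$. Let $\cL$ be its generator. All test functions below are nonnegative and grow at most exponentially in $L$, and $L(t)$ is bounded by a Poisson variable. Dynkin's formula therefore applies. For such a function $f$ and nonnegative $f_1,f_2$ it gives
\begin{equation}\label{eq:dynkin}
\cL f\le-f_1+f_2\quad\Longrightarrow\quad\avg{f_1}\le\avg{f_2}.
\end{equation}
We first bound the spread $Z=\max_jQ_j-\min_jQ_j$, and then the total number of jobs.

\subsection{Spread of the queue lengths}

\begin{lemma}[Logarithmic spread]\label{lem:spread}
Let $\eta=\gamma/32$ and $b=1+\eta$. Then $\avg{b^Z}\le8N^2$.
\end{lemma}

\begin{proof}
Let $S_\pm=\sum_jb^{\pm Q_j}$ and $\Psi=S_+S_-\ge b^Z$. Let $\mu$ be the least $i$ with $X_i\ge N/2$, and put
\[
\delta_\pm=\frac1{S_\pm}\sum_j\big|b^{\pm Q_j}-b^{\pm\mu}\big|=\frac1{S_\pm}\sum_{i\ge0}\big|b^{\pm(i+1)}-b^{\pm i}\big|\min\{X_i,N-X_i\}.
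\]
Let $\lambda_j$ be the current arrival rate to server $j$. Summation by parts and (\ref{eq:base}) give
\begin{align*}
\sum_j\lambda_jb^{Q_j}&=\lambda N+\sum_{i\ge0}(b^{i+1}-b^i)(\lambda N-A_i)\le\lambda S_+(1-\gamma\delta_+),\\
\sum_j\lambda_jb^{-Q_j}&=\sum_{i\ge0}(b^{-i}-b^{-i-1})A_i\ge\lambda S_-(1+\gamma\delta_-).
\end{align*}
Furthermore,
\[
\cL S_+=\eta\sum_j\lambda_jb^{Q_j}-\frac\eta b(S_+-X_0),\qquad
\cL S_-=-\frac\eta b\sum_j\lambda_jb^{-Q_j}+\eta(S_--X_0).
\]
The jumps of $S_+$ and $S_-$ have opposite signs, so $\cL\Psi\le S_-\cL S_++S_+\cL S_-$. The two terms with $X_0$ have a nonpositive sum, because $S_-\le S_+$. Thus
\[
\frac{\cL\Psi}{\eta\Psi}\le(1+\lambda)\Big(1-\frac1b\Big)-\frac{\lambda\gamma}b(\delta_++\delta_-)\le2\eta-\frac\gamma4(\delta_++\delta_-).
\]
If $\Psi\ge4N^2$, then $S_+\ge2Nb^\mu$ or $S_-\ge2Nb^{-\mu}$. In that case $\delta_++\delta_-\ge1/2$, and the right side is at most $-2\eta$. Hence $\cL\Psi\le-2\eta^2\Psi+16\eta^2N^2$ in every state. Now apply (\ref{eq:dynkin}).
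\end{proof}

Since $x^+\le b^x/\log b$, there is a number $Z_0\le C\log N$ with
\begin{equation}\label{eq:Z}
\avg{(Z-Z_0)^+}\le1/N .
\end{equation}

\subsection{Total number of jobs}

{\em Extending the thresholds.}
By (\ref{eq:base}) and $G\le N$, we have $A_i+\Delta\ge G(X_i)$. Put $\delta=8\theta/\gamma$. Starting from $i=q$, define $a_{i+1}=e^{-4\theta}G(a_i)$ as long as $N-a_i>\delta N$. Since $G$ is increasing, (\ref{eq:chain}) holds for these $i$ too. If $a_i\le N/2$, then $a_{i+1}\ge(1+\gamma/2)a_i$. If $a_i>N/2$, then
\[
N-a_{i+1}\le(1-\gamma)(N-a_i)+4\theta N\le(1-\gamma/2)(N-a_i).
\]
So the extended sequence increases, and it stops at an index $k-1$ with $q\le k-1\le C\log N$ and $a_{k-1}\ge(1-\delta)N$. The same two estimates give
\begin{equation}\label{eq:suma}
\sum_{i<k}\Big(1-\frac{a_i}N\Big)\le q+C\log\frac N{a_q}.
\end{equation}
Indeed, if $a_q>N/2$, the terms with $i\ge q$ sum to at most $(2/\gamma)(1-a_q/N)$. Otherwise at most $C\log(N/a_q)$ of these terms have $a_i\le N/2$, and the others sum to at most $1/\gamma$.

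{\em The test function.}
For $0\le i\le k$ define
\[
D_i=\sum_{l<i}(X_l-e^\theta a_l),\qquad
\Phi=\frac1\theta\log\sum_{i=0}^ke^{\theta D_i},\qquad
w_i=e^{\theta(D_i-\Phi)},\qquad M=L+\Phi .
\]
The weights $w_i$ sum to one, and $M\ge L$ because $D_0=0$. Note that $\sum_{l<i}X_l=\sum_j(i-Q_j)^+$. An arrival thus lowers each $D_i$ by $0$ or $1$, and a departure raises each by $0$ or $1$. So the jumps of $M$ have size at most one.

For $i<k$ we have $w_{i+1}/w_i=\exp(\theta(X_i-e^\theta a_i))$. Since $x\le e^{\theta x}/\theta$, this gives
\begin{equation}\label{eq:w1}
w_iX_i\le e^\theta w_ia_i+w_{i+1}/\theta .
\end{equation}
Since $w_i\le1$ and $\theta^2a_i\ge(\log N)^2/4\ge2\log N$, it also gives
\begin{equation}\label{eq:w2}
w_{i+1}\ge N^{-2}\quad\Longrightarrow\quad X_i\ge e^\theta a_i-\frac{2\log N}\theta\ge a_i .
\end{equation}

{\em The drift.}
Put $A_{-1}=0$. Then $D_i$ increases at rate $X_i-X_0$ and decreases at rate $A_{i-1}$. By concavity of the logarithm,
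\[
\cL\Phi\le\sum_{i=0}^kw_i\Big[\frac{e^\theta-1}\theta(X_i-X_0)-\frac{1-e^{-\theta}}\theta A_{i-1}\Big]
\le\sum_{i=0}^kw_i\big[e^\theta(X_i-X_0)-e^{-\theta}A_{i-1}\big].
\]
Add $\cL L=X_0-\Delta$, and then use (\ref{eq:w1}):
\begin{align*}
\cL M&\le\sum_{i=0}^kw_i\big[e^\theta X_i-e^{-\theta}(A_{i-1}+\Delta)\big]\\
&\le\frac2\theta+2Nw_k+\sum_{i<k}w_i\big[e^{2\theta}a_i-e^{-\theta}(A_{i-1}+\Delta)\big].
\end{align*}
Each bracket in the last sum is at most $2N$. If $i<k$ and $w_i\ge N^{-2}$, then $A_{i-1}+\Delta\ge e^{4\theta}a_i$. For $i\ge1$ this follows from (\ref{eq:w2}) and (\ref{eq:chain}), and for $i=0$ from $a_0\le\Delta/2$. The bracket is then at most $(e^{2\theta}-e^{3\theta})a_i\le-\theta a_0$. The weights below $N^{-2}$ sum to at most $(k+1)N^{-2}\le1/N$. With $H=\{w_k\ge N^{-2}\}$ we obtain
\begin{equation}\label{eq:drift}
\cL M\le\frac2\theta-\theta a_0+3+3N\mathbf 1_H\le-\frac{\theta a_0}2+3N\mathbf 1_H ,
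\end{equation}
because $\theta a_0\ge(\log N)^4/4$ and $1/\theta=(\log N)^2$.

{\em The exceptional set.}
On $H$, (\ref{eq:w2}) gives $X_{k-1}\ge(1-\delta)N$. So at most $\delta N$ servers have $k$ or more jobs, and some server has fewer. Hence $\sum_j(Q_j-k)^+\le\delta NZ$. Now use $M=L+D_k-\theta^{-1}\log w_k$ and the identity
\[
L+\sum_{l<k}X_l=kN+\sum_j(Q_j-k)^+ .
\]
They show that $M\le M_0+N(Z-Z_0)^+$ on $H$, where
\[
M_0=\sum_{i<k}(N-a_i)+\frac{2\log N}\theta+\delta NZ_0 .
\]

{\em Completing the proof.}
Let $F=(M-M_0)^+$. The jumps of $M$ have size at most one and total rate at most $2N$, so (\ref{eq:drift}) gives
\[
\cL(F^2)\le2F\,\cL M+2N\le-\theta a_0F+6N^2(Z-Z_0)^++2N .
\]
By (\ref{eq:dynkin}) and (\ref{eq:Z}), $\avg F\le8N/(\theta a_0)$. Finally $L\le M_0+F$, so (\ref{eq:suma}) yields
\[
\frac{\avg L}N\le q+C\log\frac N{a_q}+\frac{2(\log N)^3}N+\delta Z_0+\frac8{\theta a_0}.
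\]
Each of the last three terms is at most $C/\log N$. This proves Proposition~\ref{prop:delay}. \hfill$\square$

\end{document}
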